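\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gap}{gap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Gromov width of polygon spaces and quiver moduli spaces}
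\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Mandini and Pabiniak that every smooth non-empty space of $n$-gons in $\R^3$, $n\geq 4$, with side lengths $r_1,\ldots,r_n$ has Gromov width
$$2\pi\min\Big\{2r_j,\ \sum_{i\neq j}r_i-r_j\ \Big|\ j=1,\ldots,n\Big\},$$
and we compute its Seshadri constant at every point. Both results come from a formula for a class of quiver moduli spaces. This formula also gives the Gromov width of all generic torus reductions of coadjoint orbits of $U(k)$, and of generic reductions of products of such orbits, at least three of which are regular.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's non-squeezing theorem \cite{G85} shows that volume is not the only obstruction to embedding a ball symplectically. The {\bf Gromov width} $w_G(M,\omega)$ of a $2N$-dimensional symplectic manifold records all the obstructions: it is the supremum of the capacities $a$ of those balls
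$$B^{2N}_a=\{z\in\C^N\mid \pi|z|^2<a\},\qquad \omega_{std}=\textstyle\sum dx_j\wedge dy_j,$$
which admit a symplectic embedding into $(M,\omega)$.

Fix $n\geq4$ and $r\in\R^n_+$, and give the sphere $S^2_{r_j}\subset\R^3$ of radius $r_j$ the invariant symplectic form of total area $4\pi r_j$. Reducing the product of these spheres by $SO(3)$ yields the {\bf polygon space}
$$\M(r)=\Big\{(e_1,\ldots,e_n)\in\prod_j S^2_{r_j}\ \Big|\ \sum_j e_j=0\Big\}\Big/SO(3).$$
Write $r_J=\sum_{j\in J}r_j$. We call $r$ {\bf generic} if $r_J\neq r_{J^c}$ for all $J\subset\{1,\ldots,n\}$. Then $\M(r)$ is either empty or a K\"ahler manifold of complex dimension $n-3$. Put
$$\rho(r)=2\pi\min\Big\{2r_j,\ \sum_{i\neq j}r_i-r_j\ \Big|\ j=1,\ldots,n\Big\}.$$
Mandini and Pabiniak \cite{MP18} proved that $w_G(\M(r))=\rho(r)$ when $n=5$ and when $\M(r)$ is a projective space. For $n=6$ they proved $w_G(\M(r))\geq\rho(r)$, with equality under additional conditions on $r$. They conjectured that equality always holds, and we are not aware of later progress on this. Our first result is their conjecture.

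\begin{theorem}\label{thm:polygon}
Let $n\geq4$ and let $r\in\R^n_+$ be generic, with $\M(r)\neq\emptyset$. Then $w_G(\M(r))=\rho(r)$.
\end{theorem}

For example, the width is $4\pi$ for $r=(1,1,1,1,1,2)$, and for $r=(1,\ldots,1)$ with $n\geq7$ odd. Neither case is covered by \cite{MP18}. We also find the Seshadri constant of $\M(r)$ at every polygon (Theorem \ref{thm:everypoint}).

A polygon space is both a torus reduction of the Grassmannian $Gr(2,n)$ and a reduction of a product of coadjoint orbits of $U(2)$, see \cite{HK97}. The next two theorems extend the formula in these two directions. For a non-constant sequence $\lambda=(\lambda_1\geq\ldots\geq\lambda_k)$ let $\cO_\lambda$ be the manifold of Hermitian matrices with spectrum $\lambda$. It carries the Kostant--Kirillov form, normalized so that for $k=2$ its area is $2\pi(\lambda_1-\lambda_2)$. Let $\gap(\lambda)$ be the least non-zero difference $\lambda_l-\lambda_{l+1}$. Call $\lambda$ {\bf regular} if its entries are distinct. We call a symplectic reduction {\bf generic} if the level set is non-empty and the group, taken modulo scalars, acts freely on it.

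\begin{theorem}\label{thm:weight}
Suppose that $\cO_\lambda$ is not a projective space, let $\mu_1\geq\ldots\geq\mu_k$, and suppose that the weight variety
$$\mathcal W(\lambda,\mu)=\{A\in\cO_\lambda\mid A_{jj}=\mu_j\text{ for all }j\}/U(1)^k$$
is a generic reduction. Then
$$w_G(\mathcal W(\lambda,\mu))=2\pi\min\Big\{\gap(\lambda),\ \sum_{i=1}^p(\lambda_i-\mu_i)\ \Big|\ p=1,\ldots,k-1\Big\}.$$
\end{theorem}

In the excluded case the weight variety is a point.

For a complete flag $F$ in $\C^k$ and a set $I\subset\{1,\ldots,k\}$ with $p$ elements consider the Schubert cell
$$\Omega_I(F)=\{U\in Gr(p,k)\mid \dim (U\cap F_l)=|I\cap\{1,\ldots,l\}|\text{ for all }l\},$$
and let $\sigma_I\in H^*(Gr(p,k))$ be the class of its closure. Let $\mathcal I$ be the set of all tuples $(I_1,\ldots,I_n)$ with $0<|I_1|=\ldots=|I_n|<k$ and $\sigma_{I_1}\cdots\sigma_{I_n}\neq0$.

\begin{theorem}\label{thm:horn}
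Let $k\geq3$ and let $\lambda^1,\ldots,\lambda^n\in\R^k$ be non-increasing and non-constant, with at least three of them regular. Suppose that
$$\mathcal P=\Big\{(A_1,\ldots,A_n)\in\prod_j\cO_{\lambda^j}\ \Big|\ \sum_jA_j=0\Big\}\Big/U(k)$$
is a generic reduction. Then
$$w_G(\mathcal P)=2\pi\min\Big\{\gap(\lambda^1),\ldots,\gap(\lambda^n),\ -\sum_{j=1}^n\sum_{i\in I_j}\lambda^j_i\ \Big|\ (I_1,\ldots,I_n)\in\mathcal I\Big\}.$$
\end{theorem}

\begin{remark}
Apart from the gaps, the numbers in these formulas are the slacks in the inequalities which decide whether the space is non-empty. These are the Schur--Horn inequalities in Theorem \ref{thm:weight} and Klyachko's inequalities \cite{Kly98} in Theorem \ref{thm:horn}.
\end{remark}

All these spaces are moduli spaces $M_\theta$ of representations of a quiver without oriented cycles, with dimension vector $\alpha$ and real weight $\theta$. The symplectic class is $2\pi L_\theta$ for an ample $\R$-divisor class $L_\theta$; see Section \ref{sec:quivers} for the definitions. We call $\alpha$ {\bf slender} if
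$$\alpha_j\leq1+\sum_{a\colon i\to j}\alpha_i\quad\text{for every vertex }j.$$
We call a representation $X$ {\bf slender} if for every $j$ the map $\bigoplus_{a\colon i\to j}X_i\to X_j$ has cokernel of dimension at most $1$. For slender $\alpha$ the slender representations form a dense Zariski open set. A subrepresentation $0\neq S\subsetneq X$ is {\bf flexible} if
$$\dim\End(S)=1,\qquad\dim\Hom(X,X/S)=1,\qquad\dim\Ext^1(X/S,S)\geq2.$$
The three theorems above are deduced from the following one.

\begin{theorem}\label{thm:quiver}
Let $\alpha$ be slender, $\theta$ generic and $\dim M_\theta>0$. At every slender $X\in M_\theta$ the Seshadri constant of $L_\theta$ is
$$\varepsilon(L_\theta;X)=\min\{\theta(X/S)\mid S\subset X\text{ is flexible}\},$$
and it equals the degree of a rational curve through $X$. For all $X$ in a dense Zariski open subset of $M_\theta$ one has $w_G(M_\theta)=2\pi\,\varepsilon(L_\theta;X)$.
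\end{theorem}

The proofs in \cite{MP18} use the bending action and treat the upper bound chamber by chamber. We use no torus action. Instead we place the Gromov width between a Seshadri constant and the area of a rational curve. These two general bounds are known and are recalled in Section \ref{sec:width}. Ito \cite{I26} recently used Seshadri constants in the same way for toric manifolds of generalized permutohedra. Rational curves are also known to give the Gromov width of coadjoint orbits \cite{KT05,C16,FLP18} and of Bott--Samelson manifolds and their generalizations \cite{BCF24a,BS26}, at least for rational symplectic classes.

Our main tool is Proposition \ref{prop:mult}. It bounds the multiplicity of an arbitrary curve in $M_\theta$ by means of the Harder--Narasimhan filtrations of the universal bundles on that curve. Using such filtrations to estimate the \emph{degree} of a family is a familiar idea, compare \cite{X87} and the positivity lemma of \cite{BM14}. Our rational curves are pencils of extensions, a standard construction for moduli of vector bundles (see for instance \cite{Ca04}).

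{\bf Organization.}
Section \ref{sec:width} contains the general bounds for the Gromov width, and Section \ref{sec:quivers} the facts we need about quivers. Theorem \ref{thm:quiver} is proved in Section \ref{sec:main}. It is applied to polygons in Section \ref{sec:polygons}, to weight varieties in Section \ref{sec:weight} and to products of orbits in Section \ref{sec:horn}.

\section{Gromov width}\label{sec:width}

In this section $M$ is a smooth connected complex projective variety of positive dimension, and $\omega$ is a K\"ahler form with $[\omega]=2\pi L$ for an ample $\R$-divisor class $L$. The {\bf degree} of a curve $C$ is $L\cdot C$.

\subsection{Lower bounds from Seshadri constants}
The {\bf Seshadri constant} of $L$ at $x\in M$ is
$$\varepsilon(L;x)=\inf_C\frac{L\cdot C}{\mult_xC},$$
where $C$ runs over the irreducible curves through $x$. If $\sigma$ is the blow-up of $x$ and $E$ is its exceptional divisor, then $\sigma^*L-tE$ is ample for $0<t<\varepsilon(L;x)$; see \cite[Section 5.1]{L04}. The following bound is due to McDuff and Polterovich \cite[Corollary 2.1.D]{McP94}, see also \cite[Theorem 5.1.22]{L04}. Since we need it for irrational classes, we recall a standard proof.

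\begin{proposition}\label{prop:lower}
For every $x\in M$ one has $w_G(M,\omega)\geq2\pi\,\varepsilon(L;x)$.
\end{proposition}

\begin{proof}
Let $0<c'<c<2\pi\varepsilon(L;x)$ and put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Take a coordinate ball $\{|z|<2\}$ centered at $x$, on which $\omega=dd^c\kappa$. The class $\sigma^*[\omega]-cE$ contains a K\"ahler form. By the $\partial\bar\partial$-lemma, its restriction to $M\setminus\{x\}$ is $\omega+dd^c\psi$ with $\psi=c\log|z|^2+O(1)$ near $x$.

Set $u=\kappa+\psi$ and $v_\tau=c'\log(|z|^2+\tau^2)-A$, where $A$ is so large that $v_\tau<u-2$ near $\{|z|=1\}$ for all $0<\tau\leq1$. As $c'<c$, there is $0<h<1$, independent of $\tau$, such that $v_\tau>u+2$ on $\{0<|z|<h\}$. On the unit ball replace $u$ by a regularized maximum of $u$ and $v_\tau$. This gives a K\"ahler form $\omega_\tau$ on $M$, cohomologous to $\omega$ and equal to $dd^cv_\tau$ on $\{|z|<h\}$. The latter set, with this multiple of a Fubini--Study form, is symplectomorphic to the ball of capacity $c'h^2/(h^2+\tau^2)$. By Moser's theorem $(M,\omega_\tau)$ is symplectomorphic to $(M,\omega)$. Let $\tau\to0$ and then $c'\to2\pi\varepsilon(L;x)$.
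\end{proof}

\subsection{Upper bounds from rational curves}
An irreducible component of the space of rational curves on $M$ is a {\bf covering family} if its members sweep out a dense subset of $M$. It is {\bf minimal} if, in addition, its members through a general point form a proper family. Bonala and Cupit-Foutou \cite[Theorem 1.1]{BCF24b} show that $w_G(M,\omega)\leq\int_C\omega$ for every member $C$ of a minimal covering family. This rests on Gromov's argument \cite{G85} and on the non-vanishing of a Gromov--Witten invariant with a point constraint, due to Koll\'ar \cite{Ko98} and Ruan \cite{R99}. We use it in the following form.

\begin{proposition}\label{prop:upper}
Suppose that every point of a dense Zariski open subset of $M$ lies on a rational curve of degree at most $c$. Then $w_G(M,\omega)\leq2\pi c$.
\end{proposition}

\begin{proof}
The rational curves of degree at most $c$ form finitely many families, so one of these is covering. Choose a covering family of least degree. A general point lies on no rational curve of smaller degree. Hence the members through this point cannot degenerate to a reducible or non-reduced cycle, and the family is minimal.
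\end{proof}

\section{Quiver moduli spaces}\label{sec:quivers}

Fix a finite quiver without oriented cycles. A {\bf representation} $X$ consists of finite-dimensional complex vector spaces $X_i$, one for each vertex, and linear maps $x_a\colon X_i\to X_j$, one for each arrow $a\colon i\to j$. The simple representations are the one-dimensional representations $\C_i$ supported at a vertex $i$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$. Thus $X$ is slender if and only if $\hom(X,\C_i)\leq1$ for all $i$.

The spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and the cokernel of
\begin{equation}\label{eq:d}
d\colon\bigoplus_i\Hom(X_i,Y_i)\to\bigoplus_{a\colon i\to j}\Hom(X_i,Y_j),\qquad(d\phi)_a=y_a\phi_i-\phi_jx_a,
\end{equation}
see for example \cite{S92}.

\subsection{Stability and symplectic reduction}
Fix a slender dimension vector $\alpha$ with positive entries. The group $G=\big(\prod_iGL(\alpha_i)\big)/\C^*$ acts on
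$$R=\bigoplus_{a\colon i\to j}\Hom(\C^{\alpha_i},\C^{\alpha_j}),$$
and its orbits are the isomorphism classes of representations of dimension $\alpha$. A {\bf weight} is a real vector $\theta=(\theta_i)$ with $\sum\theta_i\alpha_i=0$. For any representation $Y$ put $\theta(Y)=\sum\theta_i\dim Y_i$. A non-zero $Y$ with $\theta(Y)=0$ is {\bf $\theta$-stable} if $\theta(Q)>0$ for all its non-zero proper quotients $Q$, and {\bf $\theta$-semistable} if $\theta(Q)\geq0$ for all of them. A stable representation has only scalar endomorphisms, and there is no non-zero morphism between two non-isomorphic stable representations.

Let $(M_\theta,\omega_\theta)$ be the symplectic reduction of $(R,\omega_{std})$ by $\big(\prod_iU(\alpha_i)\big)/U(1)$ at the level
\begin{equation}\label{eq:moment}
\frac12\sum_{a\text{ leaving }i}x_a^*x_a-\frac12\sum_{a\text{ entering }i}x_ax_a^*=\theta_i\,\mathrm{Id}\quad\text{for all }i.
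\end{equation}
We call $\theta$ {\bf generic} if this reduction is generic, and we assume this from now on. Let $R^s\subset R$ be the Zariski open set of $\theta$-stable points. We use the following results of King \cite{K94}.
\begin{itemize}
\item[(K1)] A $G$-orbit contains a solution of \eqref{eq:moment} exactly when it is a direct sum of stable representations. For generic $\theta$ every semistable point of $R$ is stable, and $R^s\to R^s/G=M_\theta$ is a principal $G$-bundle over a smooth connected projective variety, on which $\omega_\theta$ is a K\"ahler form.
\item[(K2)] For an integral weight $\eta$, call a polynomial $\Phi$ on $R$ a {\bf semi-invariant of weight $\eta$} if $\Phi(gx)=\prod_i(\det g_i)^{-\eta_i}\Phi(x)$. A point is $\eta$-semistable if and only if, for some $N\geq1$, a semi-invariant of weight $N\eta$ is non-zero there.
\end{itemize}
King proves (K1) for integral weights, and the real case reduces to this. Indeed, stability depends only on the signs ($+$, $0$ or $-$) of the finitely many numbers $\sum\theta_i\beta_i$ with $\beta_i\in\{0,\ldots,\alpha_i\}$. Moreover $\theta$ is a convex combination of rational weights with the same signs. The Kempf--Ness function of a stable point is affine in the weight, so it is proper and bounded below for $\theta$ because it is so for these rational weights.

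Since $\alpha$ is slender, $\alpha_{i_0}=1$ at a source $i_0$, so $G\cong\prod_{i\neq i_0}GL(\alpha_i)$. The associated bundles $\cU_i=R^s\times_G\C^{\alpha_i}$ and the maps between them form a universal family of representations over $M_\theta$. For any weight $\eta$ put $L_\eta=-\sum_i\eta_ic_1(\cU_i)$. The usual formula for the class of a reduced form on a quotient of a vector space reads
$$[\omega_\theta]=2\pi L_\theta.$$
To check the normalization, take two one-dimensional vertices joined by $q$ arrows and $\theta=(c,-c)$. Then $M_\theta=\{|x|^2=2c\}/U(1)=\C\P^{q-1}$ has lines of area $2\pi c$.

A semi-invariant of weight $\eta$ descends to a section of the line bundle $\bigotimes_i(\det\cU_i)^{-\eta_i}$, whose class is $L_\eta$.

\subsection{Extensions}\label{sec:ext}
Let $X\in R^s$, let $0\neq S\subsetneq X$ be a subrepresentation and let $Q=X/S$. A non-zero morphism $Q\to S$ would give a non-scalar endomorphism of $X$. Thus $\Hom(Q,S)=0$, and \eqref{eq:d} gives
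\begin{equation}\label{eq:ext}
\ext(Q,S)=\sum_{a\colon i\to j}\dim Q_i\dim S_j-\sum_i\dim Q_i\dim S_i.
\end{equation}
Choose splittings $X_i=S_i\oplus Q_i$, and let $x_a'$ and $x_a''$ be the maps of $S$ and $Q$. For $e\in\bigoplus_{a\colon i\to j}\Hom(Q_i,S_j)$ let $X_e\in R$ be the representation with maps
$$\begin{pmatrix}x'_a&e_a\\0&x''_a\end{pmatrix}.$$
Then $X_0=S\oplus Q$, and $X=X_{e^0}$ for some $e^0$. The class of $e^0$ in $\Ext^1(Q,S)$ is non-zero, as $X$ is indecomposable. Acting by $z\in\C^*$ on all $S_i$ and trivially on all $Q_i$ takes $X_e$ to $X_{ze}$. So every semi-invariant $\Phi$ of weight $\eta$ satisfies
\begin{equation}\label{eq:homog}
\Phi(X_{ze})=z^{\eta(Q)}\,\Phi(X_e).
\end{equation}

\subsection{Coadjoint orbits}\label{sec:arms}
We recall the well-known description of $\cO_\lambda$ by a chain of vertices, compare \cite{CBG02}. Put $g_l=\lambda_l-\lambda_{l+1}$. An {\bf arm} for $\lambda$ is a chain attached to a central vertex $\C^k$, with one vertex for each $l$ such that $g_l>0$, ordered so that the dimensions decrease away from the center. Let $y$ be the map adjacent to the center. There are two versions.
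\begin{itemize}
\item In the {\bf inward arm} all arrows point towards the center, and vertex $l$ has dimension $l$ and weight $g_l$. We put $A=\lambda_k\,\mathrm{Id}+\frac12yy^*$.
\item In the {\bf outward arm} all arrows point away from the center, and vertex $l$ has dimension $k-l$ and weight $-g_l$. We put $A=\lambda_1\,\mathrm{Id}-\frac12y^*y$.
\end{itemize}
Impose \eqref{eq:moment} at the non-central vertices. For any linear map $x$, the operators $xx^*$ and $x^*x$ have the same non-zero eigenvalues. Applying this repeatedly from the end of the arm shows that $A$ has spectrum $\lambda$. By the singular value decomposition every $A\in\cO_\lambda$ arises in this way, from exactly one orbit of the unitary groups of the non-central vertices, and these groups act freely. In both versions $A$ is a moment map for the remaining action of $U(k)$. Hence the reduction of either arm is $\cO_\lambda$ with its Kostant--Kirillov form. (The overall sign convention for this form does not affect the Gromov width.)

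\section{Gromov width of quiver moduli spaces}\label{sec:main}

In this section $\alpha$ is slender, $\theta$ is generic and $\dim M_\theta>0$. For a weight $\eta$ and an $\eta$-stable $X\in R$ define
$$\delta(\eta;X)=\min\{\eta(X/S)\mid 0\neq S\subsetneq X\}>0,$$
where $S$ runs over subrepresentations.

\subsection{Lower bounds}
We first express the degree of a curve, and bound its multiplicity, in terms of one family of quotient representations.

\begin{proposition}\label{prop:mult}
Let $C\subset M_\theta$ be an irreducible curve through $X$. There are a representation $V\in R^s$ not isomorphic to $X$, a number $T>0$, and quotients $W_t$ of $V$, piecewise constant in $t\in[-T,T]$, such that
$$\mult_XC\leq\int_{-T}^T\hom(X,W_t)\,dt\qquad\text{and}\qquad L_\eta\cdot C=\int_{-T}^T\eta(W_t)\,dt$$
for every weight $\eta$.
\end{proposition}

\begin{proof}
Let $f\colon\widetilde C\to M_\theta$ be the normalization of $C$ and put $\cV_i=f^*\cU_i$. The scheme-theoretic fiber $D=f^{-1}(X)$ is a divisor $\sum m_qq$ of degree $m=\mult_XC$. The restriction of the family $\cV$ to $D$ is the constant family $X\otimes\cO_D$. Formula \eqref{eq:d} defines a map of vector bundles
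$$d\colon\cH=\bigoplus_iX_i^*\otimes\cV_i\longrightarrow\cE=\bigoplus_{a\colon i\to j}X_i^*\otimes\cV_j.$$
Fix a point $p\notin D$ and let $V$ be the fiber of $\cV$ at $p$. Since $\Hom(X,V)=0$, the map $d_p$ is injective. So $d$ is an injective map of sheaves. Let $\cH'\subset\cE$ be the saturation of its image. It is a subbundle of the same rank as $\cH$, and $\cH'_p=d_p(\cH_p)$.

Let $q\in D$ and let $z$ be a local parameter at $q$. Lift the isomorphism $X\otimes\cO_D\to\cV|_D$ to a section $\phi$ of $\cH$ near $q$. Then $\phi(q)\neq0$ and $d\phi$ is divisible by $z^{m_q}$. So $z^{-m_q}d\phi$ is a local section of $\cH'$, and it generates a submodule of length $m_q$ in $\cH'/d\cH$. Summing over $q$ we get
\begin{equation}\label{eq:length}
m\leq\deg\cH'-\deg\cH.
\end{equation}

For a vector bundle $\cB$ on $\widetilde C$ and $t\in\R$, let $\cB^t$ be the largest term of the Harder--Narasimhan filtration of $\cB$ all of whose graded pieces have slope at least $t$. The subbundles $\cB^t$ are compatible with direct sums, and every morphism $\cB_1\to\cB_2$ sends $\cB_1^t$ into $\cB_2^t$. If all slopes of the filtration lie in $(-T,T)$, then
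\begin{equation}\label{eq:HN}
\deg\cB=\int_{-T}^T\rk\cB^t\,dt-T\rk\cB.
\end{equation}
Fix $T$ so that this holds for $\cH'$ and for all $\cV_i$, hence also for $\cH$.

The subbundles $\cV_i^t$ are preserved by the arrows, so their fibers at $p$ form a subrepresentation $V^t\subset V$. Put $W_t=V/V^t$. Since $\sum\eta_i\alpha_i=0$, formula \eqref{eq:HN} gives
$$L_\eta\cdot C=-\sum_i\eta_i\deg\cV_i=-\int_{-T}^T\eta(V^t)\,dt=\int_{-T}^T\eta(W_t)\,dt.$$

Next, $\cH^t=\bigoplus_iX_i^*\otimes\cV_i^t$ and $\cE^t=\bigoplus_{a\colon i\to j}X_i^*\otimes\cV_j^t$. So the map $\cH_p/\cH_p^t\to\cE_p/\cE_p^t$ induced by $d_p$ is the map \eqref{eq:d} for the pair $(X,W_t)$. Its kernel is therefore
$$d_p^{-1}(\cE^t_p)/\cH^t_p=\Hom(X,W_t).$$
On the other hand $(\cH')^t\subset\cE^t$, so $(\cH')_p^t\subset d_p(\cH_p)\cap\cE_p^t$. Hence
$$\rk(\cH')^t\leq\dim d_p^{-1}(\cE^t_p)=\rk\cH^t+\hom(X,W_t).$$
Integrate this over $[-T,T]$ and use \eqref{eq:length}, \eqref{eq:HN} and $\rk\cH'=\rk\cH$.
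\end{proof}

It remains to compare the two integrands. This is where $X$ has to be slender.

\begin{lemma}\label{lem:onto}
Let $X$ be slender and let $I$ be a non-zero quotient of $X$ such that every non-zero morphism $X\to I$ is surjective. Then $\hom(X,I)=1$.
\end{lemma}

\begin{proof}
Choose a surjection of $I$ onto a simple representation $\C_i$. Its composition with a non-zero morphism $X\to I$ is surjective, hence non-zero. So $\Hom(X,I)$ injects into $\Hom(X,\C_i)$, which has dimension at most $1$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $X,V\in R$ be $\eta$-stable and not isomorphic, with $X$ slender. Then every quotient $W$ of $V$ satisfies
$$\eta(W)\geq\delta(\eta;X)\,\hom(X,W).$$
\end{lemma}

\begin{proof}
Write $\delta=\delta(\eta;X)$ and use induction on the total dimension of $W$. If $\hom(X,W)=0$, the claim follows from the stability of $V$.

Otherwise let $I\subset W$ have least dimension among the images of non-zero morphisms $X\to W$. Every non-zero morphism $X\to I$ is then surjective, so $\hom(X,I)=1$ by Lemma \ref{lem:onto}. As $\Hom(X,-)$ is left exact,
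$$\hom(X,W)\leq1+\hom(X,W/I).$$
Moreover $I$ is a proper quotient of $X$: an injection $X\to W$ would force $X\cong W=V$, because $X$ and $V$ have the same dimension. Hence $\eta(I)\geq\delta$. Applying the induction hypothesis to $W/I$, we obtain
$$\eta(W)=\eta(I)+\eta(W/I)\geq\delta+\delta\hom(X,W/I)\geq\delta\hom(X,W).$$
\end{proof}

Proposition \ref{prop:mult} and Lemma \ref{lem:hom} together prove the following.

\begin{proposition}\label{prop:LB} (Lower bound)
Let $X\in M_\theta$ be slender, and let $\eta$ be a weight for which all points of $R^s$ are $\eta$-stable. Then
$$L_\eta\cdot C\geq\delta(\eta;X)\,\mult_XC$$
for every irreducible curve $C\subset M_\theta$ through $X$. In particular $\varepsilon(L_\theta;X)\geq\delta(\theta;X)$.
\end{proposition}

\subsection{Upper bounds}
We keep the notation of Section \ref{sec:ext}.

\begin{proposition}\label{prop:UB} (Upper bound)
If $X\in M_\theta$ and $S\subset X$ is flexible, then $X$ lies on a rational curve of degree at most $\theta(X/S)$. In particular $\varepsilon(L_\theta;X)\leq\theta(X/S)$.
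\end{proposition}

\begin{proof}
Choose $e^1$ so that the classes of $e^0$ and $e^1$ in $\Ext^1(Q,S)$ are linearly independent, and put $X(z_0,z_1)=X_{z_0e^0+z_1e^1}$. Its isomorphism class depends only on $[z_0:z_1]\in\C\P^1$. Since $X(1,0)=X$, it is stable outside a finite set $B\subset\C\P^1$. The resulting map $\C\P^1\setminus B\to M_\theta$ extends to a morphism $f\colon\C\P^1\to M_\theta$.

Suppose that $\phi\colon X\to X(z_0,z_1)$ is an isomorphism. As $\hom(X,Q)=1$, the composition of $\phi$ with the projection to $Q$ is a non-zero multiple of the projection $X\to Q$. So $\phi$ preserves $S$ and induces a non-zero scalar on $Q$. It also induces a non-zero scalar on $S$, because $\End(S)=\C$. The classes of $e^0$ and $z_0e^0+z_1e^1$ are then proportional, so $z_1=0$. This shows that $f$ is not constant.

Let $\eta$ be an integral weight whose stable locus is $R^s$. By (K2), after taking powers and a general linear combination, there is a semi-invariant $\Phi$ of some weight $N\eta$, $N\geq1$, whose section on $M_\theta$ vanishes at no point of the finite set $f(B)\cup\{X\}$. The pull-back of this section has $N\deg f^*L_\eta$ zeros, all outside $B$. Outside $B$ it vanishes to the same order as the polynomial $\Phi(X(z_0,z_1))$. This polynomial is non-zero, and by \eqref{eq:homog} it is homogeneous of degree $N\eta(Q)$. Therefore
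$$\deg f^*L_\eta\leq\eta(Q).$$
Both sides are linear in $\eta$, and $\theta$ is a positive combination of such integral weights. So $\deg f^*L_\theta\leq\theta(Q)$, and $f(\C\P^1)$ is the required curve.
\end{proof}

To match the two bounds we need a subrepresentation which computes $\delta$ and is flexible. Two of the three conditions hold automatically.

\begin{lemma}\label{lem:minimizer}
Let $X$ be slender and $\eta$-stable, and let $S$ be a subrepresentation with $\eta(X/S)=\delta(\eta;X)$. Then $\End(S)=\C$ and $\hom(X,X/S)=1$.
\end{lemma}

\begin{proof}
Write $Q=X/S$ and $\delta=\eta(Q)=-\eta(S)$. Suppose that a non-zero morphism $X\to Q$ has image $I\neq Q$. Then $I$ and $Q/I$ are both non-zero proper quotients of $X$, so $\eta(Q)\geq2\delta$, which is false. Thus $\hom(X,Q)=1$ by Lemma \ref{lem:onto}.

Suppose that $S$ has a non-zero endomorphism which is not invertible. Its kernel and image are non-zero proper subrepresentations of $X$, so $\eta(S)\leq-2\delta$, which is false. So $\End(S)$ is a finite-dimensional division algebra over $\C$, that is, $\End(S)=\C$.
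\end{proof}

The third condition is controlled by the hypersurfaces of unstable points. Let $\Phi_0$ be a reduced equation for the union of the codimension one components of $R\setminus R^s$, with $\Phi_0=1$ if there are none. This union is $G$-invariant, so $\Phi_0$ is a semi-invariant of some integral weight $\nu$. It has no zeros on $R^s$, and therefore $L_\nu=0$.

\begin{lemma}\label{lem:divisor}
Let $X\in R^s$, $0\neq S\subsetneq X$ and $Q=X/S$. Then $\nu(Q)\geq0$. If $\nu(Q)=0$, then $\ext(Q,S)\geq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:homog} we have $\Phi_0(X_{ze^0})=z^{\nu(Q)}\Phi_0(X)$, and $\Phi_0(X)\neq0$. Letting $z\to0$ shows that $\nu(Q)\geq0$, and that $\nu(Q)=0$ implies $\Phi_0(X_0)\neq0$.

Assume that $\ext(Q,S)\leq1$. We show that $\Phi_0(X_0)=0$. Let $Z\subset R$ be the linear subspace of representations which preserve the subspaces $Q_i$. It contains $X_0$. No point of $Z$ is stable, because it has a subrepresentation on which $\theta$ takes the value $\theta(Q)>0$. We have $R/Z=\bigoplus_{a\colon i\to j}\Hom(Q_i,S_j)$, and the image in $R/Z$ of the tangent space to the orbit of $X_0$ is the image of the map \eqref{eq:d} for the pair $(Q,S)$. So the differential of the action map $G\times Z\to R$ at $(1,X_0)$ has cokernel $\Ext^1(Q,S)$. Hence the irreducible set $\overline{GZ}$ has codimension at most $1$. It lies in the proper closed set $R\setminus R^s$, so it is one of its codimension one components, and $\Phi_0$ vanishes on it.
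\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
Let $X\in M_\theta$ be slender and write $\varepsilon=\varepsilon(L_\theta;X)$. This number is finite because $\dim M_\theta>0$. Take any $b>\varepsilon$ and put $\eta=\theta+b\nu$. Then $L_\eta=L_\theta$, and by Lemma \ref{lem:divisor} every point of $R^s$ is $\eta$-stable. Choose $Q=X/S$ with $\eta(Q)=\delta(\eta;X)$. Proposition \ref{prop:LB} gives
$$\theta(Q)+b\,\nu(Q)=\delta(\eta;X)\leq\varepsilon<b.$$
Here $\theta(Q)>0$ and $\nu(Q)$ is a non-negative integer. It follows that $\nu(Q)=0$ and $\theta(Q)\leq\varepsilon$. By Lemmas \ref{lem:minimizer} and \ref{lem:divisor}, $S$ is flexible. Proposition \ref{prop:UB} gives $\varepsilon\leq\theta(X/S')$ for every flexible $S'$. This proves the formula for $\varepsilon$, and shows that
\begin{equation}\label{eq:epsdelta}
\varepsilon(L_\theta;X)=\delta(\theta+b\nu;X).
\end{equation}
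The rational curve attached to $S$ has degree at most $\varepsilon$, hence exactly $\varepsilon$.

In particular $\varepsilon(L_\theta;X)$ takes finitely many values on the slender locus. Let $\varepsilon_0$ be the largest. Every slender point lies on a rational curve of degree at most $\varepsilon_0$. Propositions \ref{prop:lower} and \ref{prop:upper} now give $w_G(M_\theta)=2\pi\varepsilon_0$.

Finally fix $b>\varepsilon_0$. Having a subrepresentation of a given dimension vector is a Zariski closed condition on $X$, since Grassmannians are projective. So by \eqref{eq:epsdelta} the slender points with $\varepsilon(L_\theta;X)=\varepsilon_0$ form a non-empty Zariski open set.
\end{proof}

\begin{corollary}\label{cor:simple}
Suppose that for all $X$ in a dense Zariski open subset of $R^s$ the number $\delta(\theta;X)$ has the same value $\delta$, and that it is attained by a subrepresentation $S$ with $\ext(X/S,S)\geq2$. Then $w_G(M_\theta)=2\pi\delta$.
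\end{corollary}

\begin{proof}
For slender $X$ such an $S$ is flexible by Lemma \ref{lem:minimizer}. So $\varepsilon(L_\theta;X)=\delta$, and Theorem \ref{thm:quiver} applies.
\end{proof}

\begin{remark}
The vector $\alpha=(1,\ldots,1)$ is slender for every quiver, so Theorem \ref{thm:quiver} covers the toric quiver manifolds. If all $x_a$ are non-zero, a subrepresentation is a set $S$ of vertices which no arrow leaves. It is flexible exactly when $S$ and its complement are connected and are joined by at least two arrows. The Gromov width is the minimum of $2\pi\sum_{i\notin S}\theta_i$ over these sets. We do not know a formula for arbitrary dimension vectors.
\end{remark}

\section{Gromov width of the spaces of $n$-gons}\label{sec:polygons}

Consider the quiver with a central vertex of dimension $2$ and weight $-\sum_jr_j$, and with $n$ vertices of dimension $1$ and weights $2r_1,\ldots,2r_n$, each joined to the center by one inward arrow. A representation is a tuple of vectors $q_1,\ldots,q_n\in\C^2$. Reduction at the $j$-th vertex gives a sphere of area $4\pi r_j$. This is the sphere of the matrices $\frac12q_jq_j^*-r_j\,\mathrm{Id}$ with eigenvalues $\pm r_j$, which we identify with $S^2_{r_j}$. Equation \eqref{eq:moment} at the center is the closing condition. Thus $M_\theta=\M(r)$, as in \cite{HK97}; see \cite{MM26} for the birational geometry of this description. If $r$ is generic and $\M(r)\neq\emptyset$, then $\theta$ is generic.

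Two edges point in the same direction exactly when the corresponding vectors $q_i$, $q_j$ are proportional. (Opposite directions count as different.) A {\bf cluster} of a polygon is a maximal set $J$ of indices whose edges all point in the same direction. For generic $r$ no polygon lies on a line, so every polygon has at least three clusters.

\begin{theorem}\label{thm:everypoint}
Let $n\geq4$, let $r$ be generic and let $P\in\M(r)$. The Seshadri constant of $\frac1{2\pi}[\omega]$ at $P$ is the least of the following numbers:
\begin{itemize}
\item $2r_j$, for each $j$ such that the edges other than $e_j$ point in at least three directions;
\item $r_{J^c}-r_J$, for each cluster $J$ of $P$ with $|J|\leq n-3$.
\end{itemize}
\end{theorem}

\begin{proof}
The vectors $q_j$ are non-zero and span $\C^2$, so the representation $X$ corresponding to $P$ is slender. A non-zero subrepresentation $S$ is given by a non-zero subspace $U\subset\C^2$ and a subset $J$ of $J_U=\{j\mid q_j\in U\}$. By Theorem \ref{thm:quiver} it is enough to list the flexible ones. Put $Q=X/S$.

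$\boxed{\dim U=2.}$ Here $Q=\bigoplus_{j\notin J}\C_j$, so $\hom(X,Q)=1$ if and only if $J$ omits exactly one index $j$. In that case $\ext(Q,S)=2$ by \eqref{eq:ext}, and $\theta(Q)=2r_j$. The endomorphisms of $S$ are the endomorphisms of $\C^2$ preserving all lines $\C q_i$ with $i\neq j$. They are all scalar if and only if at least three of these lines are distinct.

$\boxed{\dim U=1.}$ A morphism $X\to Q$ amounts to a linear map $\C^2\to\C^2/U$ which kills $q_j$ for all $j\in J_U$, together with an arbitrary scalar for each $j\in J_U\setminus J$. So $\hom(X,Q)=2$ if $J_U=\emptyset$, and $\hom(X,Q)=1+|J_U\setminus J|$ otherwise. Hence $\hom(X,Q)=1$ if and only if $J=J_U$ is a cluster. In that case $\End(S)=\C$ and $\theta(Q)=r_{J^c}-r_J$, and \eqref{eq:ext} gives $\ext(Q,S)=n-|J|-1$. This is at least $2$ if and only if $|J|\leq n-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
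On a dense Zariski open subset of $\M(r)$ all clusters have one element. Since $n\geq4$, every index $j$ then contributes to both lists in Theorem \ref{thm:everypoint}. So the Seshadri constant on this subset is $\rho(r)/2\pi$, and Theorem \ref{thm:quiver} gives $w_G(\M(r))=\rho(r)$.
\end{proof}

\section{Gromov width of weight varieties}\label{sec:weight}

In this section we prove Theorem \ref{thm:weight}. Take the outward arm
$$\C^k\to\C^{k_1}\to\ldots\to\C^{k_s},\qquad k=k_0>k_1>\ldots>k_s\geq1,$$
for $\lambda$. Replace the center by $k$ sources of dimension $1$, each with one arrow to $\C^{k_1}$, and give the $j$-th source the weight $\lambda_1-\mu_j$. These $k$ arrows are the columns of $y$, and \eqref{eq:moment} at the $j$-th source says that $A_{jj}=\mu_j$. By Section \ref{sec:arms} and reduction in stages, $\theta$ is generic and $M_\theta=\mathcal W(\lambda,\mu)$. The dimension vector is slender. As $\cO_\lambda$ is not a projective space, its complex dimension exceeds $k-1$, so $\dim M_\theta>0$.

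Let $X$ be general, so that all maximal minors of each composite map $\C^k\to\C^{k_m}$ are non-zero. For $J\subset\{1,\ldots,k\}$ let $S_J$ be the subrepresentation generated by the sources in $J$. If $|J|=p$, it has dimension $\beta_m=\min(p,k_m)$ at the vertex $\C^{k_m}$.

\begin{lemma}\label{lem:wdelta}
The number $\delta(\theta;X)$ is the minimum appearing in Theorem \ref{thm:weight}. It is attained by some $S_J$ with $0<|J|<k$, or by a simple subrepresentation at a vertex $\C^{k_m}$, $m\geq1$.
\end{lemma}

\begin{proof}
For $|J|=p$ we have $\sum_lg_l\min(p,k-l)=\sum_{i>k-p}(\lambda_1-\lambda_i)$. Using $\sum\lambda_i=\sum\mu_j$ we get
$$\theta(X/S_J)=\sum_{i>k-p}(\lambda_1-\lambda_i)-\sum_{j\in J}(\lambda_1-\mu_j)=\sum_{i\leq k-p}\lambda_i-\sum_{j\notin J}\mu_j.$$
For fixed $p$ the least value is $\sum_{i\leq k-p}(\lambda_i-\mu_i)$.

Note that $S_\emptyset=0$ and $S_{\{1,\ldots,k\}}=X$. A subrepresentation $S$ which is not of the form $S_J$ strictly contains the $S_J$ with the same sources. So $\theta(X/S)\geq\theta(X/S_J)+\gap(\lambda)\geq\gap(\lambda)$. Finally, the dimensions decrease along the arm, so $X$ has a simple subrepresentation at every vertex $\C^{k_m}$, $m\geq1$. One of these gives the value $\gap(\lambda)$.
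\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
By Corollary \ref{cor:simple} it suffices to check that $\ext(X/S,S)\geq2$ for the subrepresentations in Lemma \ref{lem:wdelta}. If $S$ is simple and supported at $\C^{k_m}$, then \eqref{eq:ext} gives
\begin{equation}\label{eq:simple}
\ext(X/S,S)=k_{m-1}-(k_m-1)\geq2.
\end{equation}

Let $S=S_J$ with $0<p=|J|<k$. The numbers $\gamma_m=\max(k_m-p,0)$, $m=0,\ldots,s$, do not increase with $m$, and \eqref{eq:ext} gives
$$\ext(X/S,S)=\sum_{m=1}^s\beta_m(\gamma_{m-1}-\gamma_m).$$
All terms are non-negative, and the first is $\min(p,k_1)\,(k-\max(p,k_1))\geq1$. It equals $1$ only if $(p,k_1)$ is $(k-1,1)$ or $(1,k-1)$. The case $k_1=1$ does not occur, since $\cO_\lambda$ is not a projective space. For the same reason $k_1=k-1$ forces $s\geq2$, and then for $p=1$ the second term is $k_1-k_2\geq1$.
\end{proof}

\section{Gromov width of reductions of products of orbits}\label{sec:horn}

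In this section we prove Theorem \ref{thm:horn}. We may assume that $\lambda^1,\lambda^2,\lambda^3$ are regular. Attach to one central vertex $\C^k$ the inward arm for $\lambda^1$ and the outward arms for $\lambda^2,\ldots,\lambda^n$. Give the center the weight $\lambda^1_k+\sum_{j\geq2}\lambda^j_1$. Then \eqref{eq:moment} at the center says that $\sum A_j=0$, so $\theta$ is generic and $M_\theta=\mathcal P$. The inward arm has dimensions $1,2,\ldots,k-1$, so the dimension vector is slender. Moreover $\dim_\C\mathcal P\geq3\binom k2-(k^2-1)>0$.

A general representation $X$ is obtained from general complete flags $F^1,\ldots,F^n$ in $\C^k$. Its spaces are the $F^1_l$ on the inward arm and the $\C^k/F^j_l$ on the outward arms. For a subspace $U\subset\C^k$ let $S_U$ be the subrepresentation with $U$ at the center, $U\cap F^1_l$ on the inward arm and the images of $U$ on the outward arms. Put $g=\min_j\gap(\lambda^j)$.

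\begin{lemma}\label{lem:hdelta}
The number $\delta(\theta;X)$ is the minimum appearing in Theorem \ref{thm:horn}. It is attained by some $S_U$ with $0<\dim U<k$, or by a simple subrepresentation on an outward arm, or by the kernel of a simple quotient on the inward arm.
\end{lemma}

\begin{proof}
Let $\dim U=p$ and let $I_j$ be such that $U\in\Omega_{I_j}(F^j)$. Assign to each arm its summand of the central weight. For either orientation, the $j$-th arm then contributes
$$p\lambda^j_k+\sum_{l=1}^{k-1}(\lambda^j_l-\lambda^j_{l+1})\dim(U\cap F^j_l)=\sum_{i\in I_j}\lambda^j_i$$
to $\theta(S_U)$. So $\theta(X/S_U)=-\sum_j\sum_{i\in I_j}\lambda^j_i$. By Kleiman's transversality theorem \cite{Kle74}, for general flags the cells $\Omega_{I_j}(F^j)$ have a common point if and only if $\sigma_{I_1}\cdots\sigma_{I_n}\neq0$. Thus the tuples arising from subspaces with $0<p<k$ are exactly those in $\mathcal I$.

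Note that $S_0=0$ and $S_{\C^k}=X$. Any subrepresentation $S$ with central space $U$ is contained in $S_U$ on the inward arm, where the weights are positive. It contains $S_U$ on the outward arms, where the weights are negative. So if $S\neq S_U$, then $\theta(X/S)\geq\theta(X/S_U)+g\geq g$. Finally $X$ has a simple quotient at every non-central vertex of the inward arm, and a simple subrepresentation at every non-central vertex of an outward arm. One of these gives the value $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
Again we check that $\ext(X/S,S)\geq2$ for the subrepresentations in Lemma \ref{lem:hdelta}. For a simple subrepresentation on an outward arm this is the computation \eqref{eq:simple}. If $X/S$ is simple and supported at the inward vertex of dimension $l$, then \eqref{eq:ext} gives $\ext(X/S,S)=(l+1)-(l-1)=2$.

Let $S=S_U$ with $0<p=\dim U<k$. The dimension of $\Omega_I(F)$ is
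$$d(I)=\#\{(i,i')\mid i<i',\ i\notin I,\ i'\in I\}.$$
In \eqref{eq:ext} the central vertex contributes $-p(k-p)$. We group each of the other vertices with the arrow on its central side. On a given arm write $b_l=\dim(U\cap F^j_l)$ and $c_l=l-b_l$. The inward arm contributes
$$\sum_{l=1}^{k-1}c_l(b_{l+1}-b_l)=d(I_1),$$
and the outward arm of a regular $\lambda^j$ contributes
$$\sum_{l=1}^{k-1}(p-b_l)(c_l-c_{l-1})=d(I_j).$$
The remaining outward arms contribute non-negative amounts, because the dimensions of $X/S$ do not increase along them.

Since $\sigma_{I_1}\sigma_{I_2}\sigma_{I_3}\neq0$, the codimensions of these three classes add up to at most $p(k-p)$. That is, $d(I_1)+d(I_2)+d(I_3)\geq2p(k-p)$. As $k\geq3$, we conclude that
$$\ext(X/S,S)\geq d(I_1)+d(I_2)+d(I_3)-p(k-p)\geq p(k-p)\geq2.$$
The theorem now follows from Corollary \ref{cor:simple}.
\end{proof}

\end{document}
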